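\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\title{Stalkwise gluing of the $1$-motivic $t$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Vaish's theorem that the $1$-motivic $t$-structure over a base restricts to compact motives. Both halves of the $t$-structure are defined by conditions on stalks, and orthogonality and decomposition follow from a single vanishing statement. The proof uses no motivic Picard functor, and uses nothing about the $t$-structure over the base except its definition. It applies to every Noetherian scheme of finite dimension.
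\end{abstract}
\maketitle

\section{Introduction}

\subsection{} A complex of sheaves lies in non-positive degrees, or in positive degrees, exactly when its stalks do. The $t$-structures produced by gluing \cite[\S1.4]{BBD} have a less symmetric description: one half is tested by the functors $i^*$ and the other by the functors $i^!$. Vaish \cite{V} extended this gluing from a fixed stratification to the set of all points of a Noetherian scheme (``punctual gluing'', see \ref{punctual}) and applied it to a question about motives.

\subsection{} Over a field, the triangulated category generated by motives of curves has a motivic $t$-structure \cite{O,Ay3}. Over a base $S$, Pepin Lehalleur \cite{PL1} defined a $t$-structure $t^1_{MM}(S)$ on the corresponding category $DA^1(S)$ by prescribing generators. Its truncations are built from infinite sums, so it is not clear that they preserve the subcategory $DA^1_c(S)$ of compact objects. The main new result on motives in \cite{V} is that they do. Our purpose is to give a simpler proof.

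\begin{theorem*}[See \ref{main}]
For every Noetherian scheme $S$ of finite dimension, the truncation functors of $t^1_{MM}(S)$ preserve $DA^1_c(S)$.
\end{theorem*}

In \cite{V} the base is of finite type over a field. A second proof, by Pepin Lehalleur \cite{PL2}, covers excellent schemes admitting resolution by alterations. Our extra generality comes from a routine limit argument.

\subsection{} Both earlier proofs go through the motivic Picard functor $\omega^1$, which repairs the failure of $j_*$ and $i^!$ to preserve $1$-motives (see also the introduction of \cite{R}). Vaish first shows that $\omega^1$ preserves compact objects, using the derived Albanese functor over a field and a vanishing theorem from a companion paper. He then glues with $\omega^1j_*$ and $\omega^1i^!$. To check the hypotheses of gluing he needs the theorem of \cite[\S4]{PL1} that Deligne $1$-motives over a base lie in the heart, and the exactness properties proved there. The proof in \cite{PL2} also needs these results of \cite{PL1}, along with the boundedness of compact objects and the full faithfulness of Deligne $1$-motives over a regular base. It ends with a computation of $\omega^1i^*j_*$ for a degenerating Jacobian.

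\subsection{} None of these results is used here. We define \emph{both} halves of the $t$-structure by stalks, so that $j_*$ and $i^!$ play no part in the truncation. What has to be proved is then the following.

\begin{proposition*}[See \ref{key}]
Let $S$ be separated and of finite type over a field or over $\Z$. Suppose that $a\in DA^1_c(S)$ has stalks in degrees $\le0$ and $b\in DA^1_c(S)$ has stalks in degrees $\ge0$. Then a morphism $a\to b$ is zero as soon as all its stalks are zero.
\end{proposition*}

This gives orthogonality at once. It also kills the obstruction to combining a truncation on an open set with one on the complement, because that obstruction is a morphism between objects with disjoint supports. The proposition itself is proved by one induction on dimension. The induction reduces it to the case where $b$ comes from a semi-stable curve with regular total space, and there it follows from absolute purity. Apart from the six functors and classical facts about curves, the inputs are the case of a field and de Jong's alterations. Both earlier proofs rely on these too.

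\subsection{} Several ideas are borrowed. The stalkwise definition is proposed in the introduction of \cite{PL1}, where a direct proof that it gives a $t$-structure is left open; that it does so follows a posteriori from \cite{PL2}. Spreading out from points under Noetherian induction is the method of \cite{V}. Lifting curves to \'etale neighbourhoods is a device from \cite[\S4]{PL1}. The closest earlier argument is \cite{PL2}, which already uses regular semi-stable models and purity to show that certain morphisms $i_*(-)\to j_!(-)$ vanish. Our contribution is the proposition above and its direct induction, which make the intermediate theory unnecessary.

\subsection*{Outline} We fix notation in \S\ref{sec:t}. In \S\ref{sec:gluing} we prove two formal lemmas, and deduce Vaish's abstract gluing theorem from them in a few lines. The results that we quote are stated in \S\ref{sec:motives}. The proof of the main theorem is in \S\ref{sec:main}.

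\section{$t$-structures and weight structures}\label{sec:t}

\begin{para}
Classes of objects in a triangulated category $D$ are taken to be closed under isomorphism. We write $A*B$ for the class of objects $h$ which fit in a distinguished triangle $a\to h\to b\to$ with $a\in A$ and $b\in B$, and we use the same notation for single objects. The operation $*$ is associative \cite[1.3.10]{BBD}. A class is \emph{saturated} if it contains $0$ and is closed under extensions and retracts.
\end{para}

\begin{para}
Consider a pair $(D^{\le},D^{>})$ of classes closed under retracts which satisfies:
\begin{itemize}
\item (Orthogonality) $\Hom(D^{\le},D^{>})=0$;
\item (Decomposition) $D=D^{\le}*D^{>}$.
\end{itemize}
Each class is then the orthogonal of the other, and so is saturated. The pair is a \emph{$t$-structure} if $D^{\le}$ is stable under $[1]$ and $D^{>}$ under $[-1]$. It is a \emph{weight structure} if they are stable under the opposite shifts. For a $t$-structure we put $D^{\ge}:=D^{>}[1]$, so that the heart is $D^{\le}\cap D^{\ge}$.
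\end{para}

\begin{para}\label{generated}
If $D$ has small sums, a set $\mathcal G$ of compact objects \emph{generates} a $t$-structure \cite[2.1.69, 2.1.70]{Ay1}. Its positive part $D^{>}$ consists of the $b$ with $\Hom(G[n],b)=0$ for all $G\in\mathcal G$ and $n\ge0$. Its negative part $D^{\le}$ is the smallest saturated class containing $\mathcal G$ and stable under $[1]$ and sums. In particular, a triangulated functor which preserves sums and generators preserves negative parts.
\end{para}

\section{Punctual gluing}\label{sec:gluing}

\begin{para}\label{setup}
We work in the setting of \cite[\S3]{V}. Let $X$ be a Noetherian scheme, with a triangulated category $D_Y$ for each subscheme $Y$ and $D(x)$ for each point $x$. Assume the following, all functors being triangulated.
\begin{itemize}
\item (Four functors) Each immersion $f$ has adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$, compatible with composition. We have $f^!=f^*$ if $f$ is open and $f_!=f_*$ if $f$ is closed.
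\item (Localization) If $j$ is open with closed complement $i$, then $j_!,j_*,i_*$ are fully faithful, $j^*i_*=0$, and the adjunctions give distinguished triangles
\[
j_!j^*a\to a\to i_*i^*a\to,\qquad i_*i^!a\to a\to j_*j^*a\to .
\]
\item (Continuity) There are \emph{stalk} functors $x^*:D_Y\to D(x)$ for $x\in Y$, compatible with the $f^*$. They identify $D(x)$ with the $2$-colimit of the $D_U$, where $U$ runs over the non-empty open subschemes of the reduced closure $\bar x$.
\end{itemize}
For $x\in Y$ put $x^!:=x^*\iota^!$, where $\iota:U\to Y$ is the inclusion of any such $U$ contained in $Y$. Then $x^!f^!=x^!$. Localization forces $D_\emptyset=0$ and $D_Y\simeq D_{Y_{red}}$, so in this section we may take all schemes to be reduced. We write $a|_U$ for the $*$-restriction.
\end{para}

\begin{lemma}\label{spread}
Let $x\in Y$ and $a,b,h\in D_Y$. If $x^*h$ lies in $x^*a*x^*b$ (resp.\ is a retract of $x^*a$), then $h|_U$ lies in $a|_U*b|_U$ (resp.\ is a retract of $a|_U$) for all small enough non-empty open $U\subset\bar x$.
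\end{lemma}
\begin{proof}
In the first case, extend the connecting morphism $x^*b\to x^*a[1]$ to some $U$. Its fibre has the same stalk at $x$ as $h$, so it becomes isomorphic to $h$ on a smaller $U$. In the second case, extend the inclusion and the retraction, and shrink $U$ until their composite is the identity.
\end{proof}

\begin{lemma}\label{vanish}
Let $\alpha:a\to b$ be a morphism in $D_X$ which vanishes on an open subset $U$. If $\Hom(x^*a,x^!b)=0$ for all $x\notin U$, then $\alpha=0$.
\end{lemma}
\begin{proof}
We may take $U$ maximal among the open sets on which $\alpha$ vanishes. Suppose that its complement $i:Z\to X$ is non-empty, and let $x$ be a generic point of $Z$. By localization and adjunction, $\alpha$ factors through $i_*\beta$ for some $\beta:i^*a\to i^!b$. The stalk $x^*\beta$ lies in $\Hom(x^*a,x^!b)=0$, so $\beta$ vanishes on a non-empty open subset $U'$ of $Z$. Then $i_*\beta$, and hence $\alpha$, vanishes on the open set $U\cup U'$. This contradicts maximality.
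\end{proof}

Only these two lemmas are used later, but they also yield Vaish's abstract theorem. The decomposition step below is that of \cite{BBD,V}, with the diagram chase absorbed into the associativity of $*$.

\begin{theorem}[Punctual gluing \cite{V}]\label{punctual}
Suppose that each $D(x)$ has a $t$-structure (resp.\ a weight structure) $(D^{\le}(x),D^{>}(x))$, and put
\begin{align*}
D^{\le}(Y)&:=\{a\in D_Y\mid x^*a\in D^{\le}(x)\text{ for all }x\in Y\},\\
D_!^{>}(Y)&:=\{b\in D_Y\mid x^!b\in D^{>}(x)\text{ for all }x\in Y\}.
\end{align*}
Assume that each object of $D^{\le}(x)$ extends to $D^{\le}(U)$, and each object of $D^{>}(x)$ to $D_!^{>}(U)$, for some non-empty open $U\subset\bar x$. Then $(D^{\le}(X),D^{>}_!(X))$ is a $t$-structure (resp.\ a weight structure) on $D_X$.
\end{theorem}
\begin{proof}
Saturation and stability under shifts are checked at each point. Orthogonality is \ref{vanish} with $U=\emptyset$. Let $h\in D_X$, and decompose its stalk at a generic point. By the assumption and \ref{spread}, there is a non-empty open $j:U\to X$ and a triangle $a\to j^*h\to b\to$ with $a\in D^{\le}(U)$ and $b\in D^{>}_!(U)$. Let $i:Z\to X$ be the complement and $u$ the fibre of $h\to j_*b$. Then $j^*u\cong a$, so localization and Noetherian induction give
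\[
h\in j_!a*i_*i^*u*j_*b\subset\bigl(j_!a*i_*D^{\le}(Z)\bigr)*\bigl(i_*D_!^{>}(Z)*j_*b\bigr).
\]
Since $i^*j_!$, $j^*i_*$ and $i^!j_*$ vanish, the two brackets lie in $D^{\le}(X)$ and $D_!^{>}(X)$.
\end{proof}

\section{Review of motivic sheaves}\label{sec:motives}

From now on schemes are Noetherian of finite dimension, and \'etale morphisms are separated and of finite type. A \emph{scheme of finite type} means a separated scheme of finite type over a fixed base, which is either a field or $\Z$.

\begin{para}\label{six}
Let $DA(S)$ be the category of \'etale motives with rational coefficients, $1=1_S$ its unit, and $DA_c(S)$ its subcategory of compact objects. We use the following parts of the six functor formalism; see \cite{Ay1,Ay2} and \cite[\S\S14--16]{CD}.
\begin{enumerate}
\item There are adjoint pairs $(f^*,f_*)$ and, for $f$ separated of finite type, $(f_!,f^!)$. They commute with Tate twists and satisfy localization. We have $f_!=f_*$ for $f$ proper and $f^!=f^*$ for $f$ \'etale, and $f_!$ commutes with base change. The functors $f^*$ and $f_!$ preserve compact objects, and compactness is Zariski local.
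\item (Continuity) If $S=\varprojlim S_\lambda$ is a cofiltered limit with affine transition maps, then $DA_c(S)$ is the $2$-colimit of the $DA_c(S_\lambda)$.
\item (Finiteness) On schemes of finite type, $f_*$ and $f^!$ preserve compact objects. So on such a scheme the categories $DA_c(-)$ satisfy \ref{setup}.
\item (Absolute purity) If $x$ is a point of codimension $c$ on a regular scheme $X$ of finite type, then $x^!1_X\cong 1(-c)[-2c]$.
\item If $p:\Spec L\to\Spec K$ is a finite extension of fields, every $m\in DA(K)$ is a retract of $p_*p^*m$ \cite[2.1.165]{Ay1}.
\end{enumerate}
\end{para}

\begin{para}[The $1$-motivic $t$-structure]\label{def}
The objects $f_*1_X$, for $f:X\to S$ proper with fibres of dimension $\le1$, generate a localizing subcategory $DA^1(S)$ and a thick subcategory $DA^1_c(S)=DA^1(S)\cap DA_c(S)$. Both are stable under pullback, by proper base change.

Let $\M_1(S)$ be the idempotent completion of the category of Deligne $1$-motives $[L\to G]$ over $S$, with morphisms tensored with $\mathbb Q$. There is an additive functor
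\[
\Phi=\Sigma^\infty(-)(-1):\M_1(S)\to DA^1_c(S)
\]
which commutes with pullback \cite[\S2]{PL1}. By definition \cite[\S4]{PL1}, $t^1_{MM}(S)$ is the $t$-structure on $DA^1(S)$ generated by the objects
\[
e_!\Phi(M)\in DA^1_c(S),\qquad e:W\to S\text{ \'etale},\quad M\in\M_1(W).
\]
We call them the \emph{generators}, and write $(D^{\le t}(S),D^{>t}(S))$ for this $t$-structure. Any pullback takes generators to generators, and so does $j_!$ for an open immersion $j$.
\end{para}

\begin{para}[The case of a field]\label{field}
Let $K$ be a field.
\begin{enumerate}
\item The category $\M_1(K)$ is abelian. By the weight filtration, each object is an iterated extension of a lattice, an abelian variety and a torus. The functor $\Phi$ extends to an equivalence $D^b(\M_1(K))\simeq DA^1_c(K)$. This is due to Voevodsky and Orgogozo \cite{O}; see \cite[\S4]{PL1} and \cite[\S3]{PL2} for this form and for imperfect $K$.
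\item We have $\Phi[0\to\Gm]=1$ and $\Phi[\Z\to0]=1(-1)$. For a smooth projective geometrically connected curve $g:C\to\Spec K$ with a rational point,
\[
g_*1_C\cong 1\oplus\Phi[0\to\Jac C][-1]\oplus1(-1)[-2],
\]
where the first summand is given by the unit of adjunction (see \cite[\S3]{PL1}).
\item We have $\Hom(a,1(-c)[n])=0$ for $a\in DA^1_c(K)$, $c\ge2$ and $n\in\Z$. Indeed $a(1)$ lies in the thick subcategory generated by homological motives of smooth $K$-schemes, whose motivic cohomology vanishes in negative weights \cite[\S1, Appendix B]{PL1}.
\end{enumerate}
We write $(D^{\le}(K),D^{>}(K))$ for the bounded $t$-structure on $DA^1_c(K)$ given by (1). Its heart is $\Phi(\M_1(K))$. Extension of the field commutes with $\Phi$ and kills no non-zero $1$-motive, so it is $t$-exact and conservative. Membership in $D^{\le}(K)$ or $D^{>}(K)$ can therefore be tested over any extension of $K$.
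\end{para}

\begin{para}[Curves]\label{curves}
By a \emph{pointed curve} over $W$ we mean a smooth proper curve $C\to W$ with a section, whose fibres are geometrically connected of genus $\ge2$. We need three classical facts.
\begin{enumerate}
\item Over a separably closed field, every abelian variety is a factor, up to isogeny, of the Jacobian of a pointed curve. This is \cite[Theorem 10.1]{M} together with Poincar\'e reducibility; to ensure genus $\ge 2$, first multiply by an abelian surface.
\item A pointed curve over the residue field of a strictly henselian local ring lifts to the ring, because the moduli stack of such curves is smooth over $\Z$ \cite{DM}.
\item (de Jong) Let $Y$ be an integral scheme of finite type, and $C$ a pointed curve over a finite extension $L$ of its function field. Then there are an alteration $Y'\to Y$, with $Y'$ integral and with function field $L'\supset L$, and a projective semi-stable curve $X\to Y'$ with a section, such that $X$ is regular and has generic fibre $C_{L'}$.
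\end{enumerate}
Here \emph{semi-stable} means flat, with geometric fibres that are connected nodal curves. For (3), one extends $C$ to a stable pointed curve after an alteration, by properness of the moduli stack. One then makes it quasi-split \cite[5.7]{dJ2}, makes the base regular with the degeneration inside a strict normal crossings divisor \cite[4.1, 8.2]{dJ1}, and resolves the total space away from the smooth locus \cite[5.11]{dJ2}. The statement is assembled in this way in \cite[\S4]{PL2}.
\end{para}

\section{The $1$-motivic $t$-structure over a base}\label{sec:main}
\numberwithin{theorem}{subsection}

Until the last step of the proof of \ref{main}, the base $S$ is a scheme of finite type.

\subsection{Conditions on stalks}

\begin{definition}\label{classes}
For $?\in\{\le,>,\ge\}$ write $D^?(x):=D^?(k(x))$ and put
\[
D^{?}(S):=\{a\in DA^1_c(S)\mid x^*a\in D^{?}(x)\text{ for all }x\in S\}.
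\]
These classes are saturated and stable under pullback. The generators lie in $D^{\le}(S)\cap D^{\ge}(S)$, since at a geometric point $e_!\Phi(M)$ becomes a finite sum of objects $\Phi(M')$.
\end{definition}

\begin{para}\label{cut}
For a locally closed subset $\iota:V\to S$ put $a_V:=\iota_!\iota^*a$. This object has the stalks of $a$ on $V$ and zero stalks elsewhere. We have $(a_V)_{V'}=a_{V\cap V'}$, and for $U$ open in $V$ there is a triangle
\begin{equation}\label{tri}
a_U\to a_V\to a_{V-U}\to .
\end{equation}
Call a class $E\subset DA_c(S)$ \emph{admissible} if it is saturated and stable under all the functors $a\mapsto a_V$.

For $V$ closed, $(f_*1_X)_V=f_*1_{f^{-1}V}$ when $f$ is proper. Any $V$ is a difference of closed sets, so \eqref{tri} shows that $DA^1_c(S)$ is admissible. Hence so are the three classes of \ref{classes}.

For $V$ open, $a\mapsto a_V$ preserves generators, hence preserves $D^{\le t}(S)$. Any $V$ is a difference $U_1-U_2$ of open sets $U_2\subset U_1$, and $a_V$ is the cone of $a_{U_2}\to a_{U_1}$. So $D^{\le t}(S)\cap DA_c(S)$ is admissible too.
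\end{para}

\begin{lemma}\label{local}
Let $E$ be admissible.
\begin{enumerate}
\item For every $x\in S$, the class $x^*E\subset DA_c(k(x))$ is saturated.
\item If $h\in DA_c(S)$ and $x^*h\in x^*E$ for all $x\in S$, then $h\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in DA_c(S)$ be such that $x^*h$ is an extension of two objects of $x^*E$, or a retract of one. By \ref{spread}, $h_U\in E$ for all small non-empty open $U\subset\bar x$. This proves (1), because $x^*h_U=x^*h$ and, by continuity and extension by zero, every object of $DA_c(k(x))$ is a stalk.

For (2) we show that $h_Z\in E$ for all closed $Z$, by Noetherian induction. At a generic point of $Z$, the above gives a non-empty $U$, open in $Z$, with $h_U\in E$. Then $h_Z\in h_U*h_{Z-U}\subset E$.
\end{proof}

For a pointed curve $C\to W$ consider the Deligne $1$-motive
\[
M_C:=[\Z\xrightarrow{\,0\,}\Gm\times\Jac(C/W)].
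\]
We call $e_!\Phi(M_C)$ a \emph{basic generator at $x$} if $e:W\to S$ is \'etale and $e^{-1}(x)$ is a single point $w$. Its stalk at $x$ is $p_*\Phi(M_{C_w})$, where $p:w\to x$ is the projection.

\begin{lemma}\label{basic}
Let $E$ be admissible, and suppose that $x^*G\in x^*E$ for every basic generator $G$ at $x$. Then $x^*E$ contains $D^{\le}(x)$ if $E[1]\subset E$, and contains $D^{\ge}(x)$ if $E[-1]\subset E$.
\end{lemma}
\begin{proof}
By \ref{local}(1) and \ref{field}(1), it suffices to show that $\Phi(M)\in x^*E$ when $M$ is a lattice, a torus or an abelian variety over $k(x)$. Over a separable closure lattices and tori split, so by \ref{curves}(1), $M$ becomes a retract of $M_{C_0}^{\oplus r}$ for some pointed curve $C_0$. By \ref{curves}(2), $C_0$ lifts to the strict henselization of $S$ at $x$, hence to a pointed curve $C$ over an \'etale neighbourhood $(W,w)$ of $x$. Refining the neighbourhood, we may assume that the retraction is defined over $k(w)$ and that $w$ is the only point above $x$. By \ref{six}(5), $\Phi(M)$ is a retract of $p_*p^*\Phi(M)$, hence of $p_*\Phi(M_{C_w})^{\oplus r}\in x^*E$.
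\end{proof}

\begin{corollary}\label{extend}
We have $x^*D^{\le}(S)=D^{\le}(x)$ and $x^*D^{>}(S)=D^{>}(x)$ for all $x\in S$. Moreover $D^{\le}(S)\subset D^{\le t}(S)$.
\end{corollary}
\begin{proof}
For the equalities, apply \ref{basic} to $D^{\le}(S)$ and to $D^{\ge}(S)=D^{>}(S)[1]$. For the inclusion, apply \ref{basic} and then \ref{local}(2) to $D^{\le t}(S)\cap DA_c(S)$.
\end{proof}

\subsection{Morphisms are determined by their stalks}

\begin{definition}
An object $b\in DA(S)$ is \emph{punctual} if, for every $a\in D^{\le}(S)$, any morphism $a\to b$ whose stalks all vanish is zero.
\end{definition}

\begin{lemma}\label{formal}
Punctual objects are stable under finite sums, retracts, $[-1]$ and direct images $f_*$. If $b'$ and $b''$ are punctual and $b''\in D^{\ge}(S)$, then every $b\in b'*b''$ is punctual.
\end{lemma}
\begin{proof}
Sums, retracts and $[-1]$ are clear. For $f_*$, note that $f^*$ preserves $D^{\le}(-)$, and that if $a\to f_*b$ has zero stalks then so has its adjoint $f^*a\to f^*f_*b\to b$.

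For the last claim, let $a\in D^{\le}(S)$ and let $\alpha:a\to b$ have zero stalks. Its composite to $b''$ is zero, so it lifts to $\alpha':a\to b'$. The map $\Hom(x^*a,x^*b')\to\Hom(x^*a,x^*b)$ is injective, because $\Hom(x^*a,x^*b''[-1])=0$. Hence $\alpha'$ has zero stalks, and so $\alpha'=0$.
\end{proof}

\begin{lemma}\label{model}
Let $g:X\to Y$ be a projective semi-stable curve with a section, where $Y$ is of finite type and $X$ is regular. Use the section to split the unit, $g_*1_X=1_Y\oplus H$. Then
\[
P:=1_Y\oplus1_Y(-1)\oplus H[1]
\]
lies in $D^{\ge}(Y)$ and is punctual.
\end{lemma}
\begin{proof}
(Stalks) Clearly $P\in DA^1_c(Y)$. We must show that the stalks of $H$ lie in $D^{>}$, and may do so at geometric points. Let $g:C\to\Spec K$ be a geometric fibre with $n$ nodes, and let $g_i:C_i\to\Spec K$, for $1\le i\le m$, be the components of its normalization $\nu$. By localization and proper base change, the cone of $1_C\to\nu_*1$ consists of one copy of $1$ at each node. This gives a triangle
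\[
g_*1_C\to\textstyle\bigoplus_i g_{i*}1_{C_i}\to1^{\oplus n}\to,
\]
whose second map takes the difference of the two branches at each node. By \ref{field}(2), $g_*1_C$ lies in $D^{\ge}(K)$, and its degree $0$ cohomology is the kernel of the incidence matrix $1^{\oplus m}\to1^{\oplus n}$ of the dual graph. The graph is connected, so this kernel is the summand $1$. The complementary summand therefore lies in $D^{>}(K)$.

(Punctuality) The object $P$ is a retract of $g_*(1_X\oplus1_X(-1)\oplus1_X[1])$. By \ref{formal} it suffices to show that each $b\in\{1_X,1_X(-1),1_X[1]\}$ is punctual. Let $a\in D^{\le}(X)$, and let $\alpha:a\to b$ have zero stalks. By continuity $\alpha$ vanishes on a dense open set $U$. A point $x\notin U$ has codimension $c\ge1$, and $x^!b\cong x^*b(-c)[-2c]$ by purity. This is either one of $1(-1)[-2]$ and $1(-1)[-1]$, which lie in $D^{>}(x)$, or a shift of $1(-c')$ with $c'\ge2$, to which \ref{field}(3) applies. In all cases $\Hom(x^*a,x^!b)=0$. So $\alpha=0$ by \ref{vanish}.
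\end{proof}

\begin{proposition}\label{key}
Every object of $D^{\ge}(S)$ is punctual.
\end{proposition}
\begin{proof}
We use induction on $\dim S$, starting from the empty scheme. By \ref{formal}, the class
\[
E:=\{b\in D^{\ge}(S)\mid b_V\text{ is punctual for every locally closed }V\subset S\}
\]
is admissible and stable under $[-1]$. By \ref{basic} and \ref{local}(2), it suffices to show that $x^*G\in x^*E$ for each point $x$ and each basic generator $G=e_!\Phi(M_C)$ at $x$.

Apply \ref{curves}(3) to $Y=\bar x$ and the curve $C_w$ over $L=k(w)$. We obtain a proper morphism $\pi:Y'\to S$, whose fibre over $x$ is the generic point $\Spec L'$, and a semi-stable curve over $Y'$. Let $P\in D^{\ge}(Y')$ be the punctual object given by \ref{model}.

We claim that $P_{V'}$ is punctual for every locally closed $V'\subset Y'$. If $V'$ is not dense, its closure $Z'$ has dimension less than $\dim Y'\le\dim S$. Then $P_{V'}$ is the direct image of an object of $D^{\ge}(Z')$, and the induction hypothesis applies. If $V'$ is dense, it is open and $P_{V'}\in P_{Y'-V'}[-1]*P$, so the claim follows from the previous case and \ref{formal}. By proper base change it follows that
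\[
(\pi_*P)_V\cong\pi_*(P_{\pi^{-1}V})
\]
is punctual for every locally closed $V\subset S$.

By \ref{field}(2), the pullback of $\Phi(M_{C_w})$ to $L'$ is a retract of the generic stalk of $P$. So by \ref{six}(5), $x^*G=p_*\Phi(M_{C_w})$ is a retract of $x^*\pi_*P$. By \ref{spread}, $G_U$ is a retract of $(\pi_*P)_U$ for some non-empty open $U\subset\bar x$. Then each $(G_U)_V$ is a retract of $(\pi_*P)_{U\cap V}$, and so is punctual. Thus $G_U\in E$, and $x^*G=x^*G_U\in x^*E$.
\end{proof}

\subsection{Restriction to compact objects}

\begin{theorem}\label{main}
Let $S$ be a Noetherian scheme of finite dimension. The truncation functors of $t^1_{MM}(S)$ preserve $DA^1_c(S)$, and so define a $t$-structure on it. If $S$ is of finite type, this $t$-structure is $(D^{\le}(S),D^{>}(S))$.
\end{theorem}
\begin{proof}
Assume first that $S$ is of finite type.

(Orthogonality) Any morphism from $D^{\le}(S)$ to $D^{>}(S)\subset D^{\ge}(S)$ has zero stalks, and so vanishes by \ref{key}.

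(Decomposition) Let $h\in DA^1_c(S)$. We show that $h_Z\in D^{\le}(S)*D^{>}(S)$ for every closed $Z\subset S$, by Noetherian induction. Let $x$ be a generic point of $Z$. By \ref{extend} there are $a\in D^{\le}(S)$ and $b\in D^{>}(S)$ with $x^*h\in x^*a*x^*b$. By \ref{spread}, $h_U\in a_U*b_U$ for some non-empty $U$ open in $Z$. Put $F=Z-U$. By induction $h_F\in a'*b'$ with $a'\in D^{\le}(S)$ and $b'\in D^{>}(S)$, and hence also $h_F\in a'_F*b'_F$. Now \eqref{tri} gives
\[
h_Z\in a_U*(b_U*a'_F)*b'_F .
\]
Any morphism $a'_F\to b_U[1]$ has zero stalks, because $F$ and $U$ are disjoint. Since $b_U[1]\in D^{\ge}(S)$, it vanishes by \ref{key}. So the only object of $b_U*a'_F$ is the direct sum, and the two middle factors can be exchanged:
\[
h_Z\in(a_U*a'_F)*(b_U*b'_F)\subset D^{\le}(S)*D^{>}(S).
\]

(Verification) Thus $(D^{\le}(S),D^{>}(S))$ is a $t$-structure on $DA^1_c(S)$. We have $D^{\le}(S)\subset D^{\le t}(S)$ by \ref{extend}. The generators lie in $D^{\le}(S)$, so orthogonality and \ref{generated} give $D^{>}(S)\subset D^{>t}(S)$. The decomposition of $h$ just found is therefore its truncation triangle for $t^1_{MM}(S)$, and its terms are compact.

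(General base) Let $S$ be arbitrary. For an open immersion $j$, both $j^*$ and its left adjoint $j_!$ preserve generators, so $j^*$ is $t$-exact. As compactness is local, we may assume that $S$ is affine. Write $S=\varprojlim S_\lambda$ with the $S_\lambda$ affine of finite type over $\Z$.

Every $h\in DA^1_c(S)$ is the pullback of some $h_\lambda\in DA^1_c(S_\lambda)$. This holds for the objects $f_*1_X$ of \ref{def} by spreading out $f$ \cite[\S\S8--9]{EGA}, and it passes to cones and retracts by continuity. Likewise every generator over $S$ is a retract of the pullback of a generator over some $S_\lambda$, since \'etale morphisms and Deligne $1$-motives spread out \cite[Appendix A]{PL1}.

Pull back the truncation triangle $a_\lambda\to h_\lambda\to b_\lambda\to$ to a triangle of compact objects $a\to h\to b\to$ over $S$. Then $a\in D^{\le t}(S)$, because pullback preserves generators. Let $G$ be the pullback of a generator from a finite level, and let $n\ge0$. Writing $G_\mu$ and $b_\mu$ for the pullbacks to $S_\mu$ for large $\mu$, we have
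\[
\Hom(G[n],b)=\varinjlim_\mu\Hom(G_\mu[n],b_\mu)=0,
\]
since $G_\mu[n]\in D^{\le}(S_\mu)$ and $b_\mu\in D^{>}(S_\mu)$. So $b\in D^{>t}(S)$, and the truncations of $h$ are the compact objects $a$ and $b$.
\end{proof}

\begin{remark}
For schemes of finite type, \ref{main} and \ref{classes} show that the generators $e_!\Phi(M)$ lie in the heart, and that all pullbacks are $t$-exact on compact objects. These are theorems of \cite{PL1} and \cite{PL2} respectively. The first was an input to both earlier proofs, and is here a consequence.
\end{remark}

\begin{thebibliography}{BBD}

\bibitem[Ay1]{Ay1} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique, I, II}, Ast\'erisque 314, 315 (2007).

\bibitem[Ay2]{Ay2} J.~Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

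\bibitem[Ay3]{Ay3} J.~Ayoub, \emph{The $n$-motivic $t$-structures for $n=0$, $1$ and $2$}, Adv. Math. 226 (2011).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[dJ1]{dJ1} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[dJ2]{dJ2} A.~J.~de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[M]{M} J.~S.~Milne, \emph{Jacobian varieties}, in Arithmetic Geometry, Springer, 1986.

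\bibitem[O]{O} F.~Orgogozo, \emph{Isomotifs de dimension inf\'erieure ou \'egale \`a un}, Manuscripta Math. 115 (2004).

\bibitem[PL1]{PL1} S.~Pepin Lehalleur, \emph{Triangulated categories of relative $1$-motives}, Adv. Math. 347 (2019); arXiv:1512.00266.

\bibitem[PL2]{PL2} S.~Pepin Lehalleur, \emph{Constructible $1$-motives and exactness of realisation functors}, Doc. Math. 24 (2019). Section numbers refer to the preprint \emph{Constructible $1$-motives and exactness}, arXiv:1712.01180.

\bibitem[R]{R} R.~Ruimy, \emph{Deligne $1$-motives with torsion and \'etale motives}, arXiv:2506.10637.

\bibitem[V]{V} V.~Vaish, \emph{Punctual gluing of $t$-structures and weight structures}, arXiv:1705.00790.

\end{thebibliography}
\end{document}
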